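\documentclass[11pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage{tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Res}{Res}
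\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Asymptotic Gamma classes for standard flips via one contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shen and Shoemaker that the semiorthogonal decomposition of a standard flip, blow-up, or projective bundle yields asymptotic Gamma classes in extremal quantum cohomology. A count of lines determines the extremal quantum differential equation, and we solve this equation on the variety itself by a Mellin--Barnes integral. The two parts of the theorem correspond to two positions of the contour.
\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Consider a smooth complex projective variety $X$, with cohomology $H^*(X)=H^*(X,\CC)$ and first Chern class $c_1=c_1(X)$. Let $\mu$ act on $H^k(X)$ by $(k-\dim X)/2$. A small quantum product $\star$ gives a connection
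\[
\nabla_{z\frac{d}{dz}}=z\frac{d}{dz}-\frac{c_1\star-}{z}+\mu ,
\]
whose flat sections are governed near $z=0$ by the exponentials $e^{-\lambda/z}$, with $\lambda$ an eigenvalue of $c_1\star-$. Conjectures of Dubrovin \cite{Dub}, Galkin--Golyshev--Iritani \cite{GGI}, Sanda--Shamoto \cite{SaSh} and Kontsevich predict that these growth rates reflect semiorthogonal decompositions of $D^b(X)$. Shen and Shoemaker \cite{ShSh} proved a statement of this kind for standard flips. This paper gives a simpler proof of their theorem.

\subsection{Standard flips}

Let $p\colon X\to\bar X$ be a morphism onto a projective variety, possibly singular, that is an isomorphism over the complement of a smooth connected subvariety $Z\subset \bar X$. Write $j\colon F=p^{-1}(Z)\to X$ for the inclusion and $\pi\colon F\to Z$ for the projection. We assume that
\[
F=\PP(V),\qquad N_{F|X}\cong\pi^*V'\otimes\cO_F(-1),
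\]
where $V$ and $V'$ are vector bundles on $Z$ of ranks $r>s\geq0$, with $r\geq2$, and $\PP(V)$ parametrizes lines in $V$. Throughout we set
\[
\nu=r-s,\qquad H=c_1(\cO_F(1)),\qquad \ii=\sqrt{-1}.
\]
Put $\pi'\colon F'=\PP(V')\to Z$. For $s\geq 1$, the blow-up $\widehat X$ of $X$ along $F$ has exceptional divisor $E=F\times_ZF'$. In a \emph{standard flip} $X\dashrightarrow X'$, the variety $\widehat X$ is also the blow-up of a smooth projective variety $X'$ along $F'$, and the following diagram commutes:
\[
\begin{tikzcd}
F\ar[d,hook,"j"'] & E\ar[l,"\varpi"']\ar[r,"\varpi'"]\ar[d,hook,"\iota"] & F'\ar[d,hook,"j'"]\\
X & \widehat X\ar[l,"\tau"']\ar[r,"\tau'"] & X'.
\end{tikzcd}
\]
Blow-ups are the case $s=1$. Projective bundles are the case $s=0$, in which $X=F$ and $X'=\emptyset$.

By \cite{Orl,BO,BFR}, the functors $R\tau_*L\tau'^*\colon D^b(X')\to D^b(X)$ and $j_*(\pi^*(-)\otimes\cO_F(m))\colon D^b(Z)\to D^b(X)$ are fully faithful. Moreover, their images $\mathcal D'$ and $\mathcal D_m$ form a semiorthogonal decomposition
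\begin{equation}\label{e:sod}
D^b(X)=\br{\mathcal D_{-k},\dots,\mathcal D_{-1},\mathcal D',\mathcal D_0,\dots,\mathcal D_{\nu-1-k}}
\qquad\text{for each }0\leq k\leq\nu .
\end{equation}

\subsection{Gamma classes and the decomposition of cohomology}

For a bundle $\mathcal V$ with Chern roots $\delta_i$, put
\[
\Ch(\mathcal V)=\sum_ie^{2\pi\ii\delta_i},\qquad
\Td(\mathcal V)=\prod_i\frac{2\pi\ii\delta_i}{1-e^{-2\pi\ii\delta_i}},\qquad
\hG_{\mathcal V}=\prod_i\Gamma(1+\delta_i).
\]
Let $\hG_X=\hG_{TX}$ and $T\tau=T\widehat X-\tau^*TX$. By Grothendieck--Riemann--Roch, $\Ch$ carries the functors above to the maps
\begin{align*}
\UU&\colon H^*(X')\to H^*(X), & \alpha'&\mapsto\tau_*\big(\Td(T\tau)\,\tau'^*\alpha'\big),\\
\Psi_m&\colon H^*(Z)\to H^*(X), & \alpha&\mapsto(2\pi\ii)^s j_*\big(e^{2\pi\ii mH}\Td(N_{F|X})^{-1}\pi^*\alpha\big).
\end{align*}
The cohomological form of \eqref{e:sod}, multiplied by the invertible class $\hG_X$, is
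\begin{equation}\label{e:decomp}
H^*(X)=\hG_X\UU(H^*(X'))\oplus\bigoplus_{m=-k}^{\nu-1-k}\hG_X\Psi_m(H^*(Z)).
\end{equation}
As in \cite{ShSh}, this known decomposition is the setting of the theorem. Our proofs treat each summand separately and use neither \eqref{e:sod} nor \eqref{e:decomp}.

\subsection{The extremal quantum spectrum}

Let $L$ be a line in a fiber of $\pi$, so that $c_1\cdot L=\nu$, and let $\br{\ ,\ }$ be the Poincar\'e pairing. The \emph{extremal quantum product} $\star_q$ retains only the genus-zero Gromov--Witten invariants of classes $d[L]$:
\[
\br{a\star_qb,c}=\sum_{d\geq0}q^{\nu d}\br{a,b,c}_{0,3,d[L]} .
\]
Fix $q\neq0$ and a value of $\log q$. For $m\in\ZZ$ set
\[
\lambda_m(q)=\nu\, e^{-\pi\ii\frac{2m+s}{\nu}}\,q .
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{ShSh}}]\label{t:spec}
The nonzero eigenvalues of $c_1\star_q-$ are $\lambda_0(q),\dots,\lambda_{\nu-1}(q)$, and each has multiplicity $\dim H^*(Z)$. The multiplicity of zero is $\dim H^*(X')$.
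\end{theorem}

\subsection{Asymptotic classes}

We let $c_1$ act by cup product, and define the extremal $S$-operator by
\begin{equation}\label{e:S}
\br{S(q,z)a,b}=\big\langle q^{-c_1/z}a,b\big\rangle+\sum_{d\geq1}q^{\nu d}\br{\frac{q^{-c_1/z}a}{-z-\psi_1},\,b}_{0,2,d[L]} .
\end{equation}
By the divisor equation, this is the usual $S$-operator at the point $(\log q)c_1$, with the Novikov monomials of the classes $d[L]$ set to $1$ and all others set to $0$. The flat sections of $\nabla$ for $\star=\star_q$ are
\[
\Phi(q,z)(a)=(2\pi)^{-\frac{\dim X}{2}}S(q,z)\,z^{-\mu}z^{c_1}a,\qquad a\in H^*(X).
\]
Here $z$ lies on the universal cover of $\CC^*$, so $\arg(z/q)=\im(\log z-\log q)$ is a real number.

\begin{definition}[{\cite[Definition 1.3]{ShSh}}]
Fix an eigenvalue $\lambda$ of $c_1\star_q-$ and a ray, on which $\lambda/z>0$ if $\lambda\neq0$. A class $a$ is a \emph{strong asymptotic class} for $\lambda$ along this ray if, for some $N$,
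\[
\big\|e^{\lambda/z}\,\Phi(q,z)(a)\big\|=O(|z|^{-N})\qquad\text{as $z\to0$ on the ray.}
\]
For $\lambda=0$ such a class is called a \emph{strong tame asymptotic class}.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{ShSh}}]\label{t:main}
Every summand of \eqref{e:decomp} consists of strong asymptotic classes:
\begin{enumerate}
\item for $m\in\ZZ$ and $\alpha\in H^*(Z)$, the class $\hG_X\Psi_m(\alpha)$ is a strong asymptotic class for $\lambda_m(q)$ along $\arg(z/q)=\frac{-2m-s}{r-s}\pi$;
\item for $\alpha'\in H^*(X')$, the class $\hG_X\UU(\alpha')$ is a strong tame asymptotic class along $\arg(z/q)=\frac{1-s}{r-s}\pi$.
\end{enumerate}
\end{theorem}

Taking $\alpha$ and $\alpha'$ to be Chern characters gives the categorical statement.

\begin{corollary}
The class $\hG_X\Ch(\mathcal F)$ has the asymptotics in (1) if $\mathcal F\in\mathcal D_m$, and those in (2) if $\mathcal F\in\mathcal D'$.
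\end{corollary}

The proof in \cite{ShSh} starts from the $J$-function of a local model with $V$ and $V'$ split. Torus localization expresses one component of each flat section through Meijer $G$-functions, whose asymptotics are known from work of Barnes and Meijer. Further reductions lead to the other components, to nonsplit bundles and, by deformation to the normal cone, to $X$.

We use none of these steps. Since two points of projective space lie on one line, a dimension count gives
\[
c_1\star_q-=c_1+\nu q^\nu j_*\pi^*\pi_*j^* .
\]
We then write a whole flat section on $X$ as a classical term plus one Mellin--Barnes integral with kernel $(x-H)^{-1}$, and verify the formula by substitution (Theorem~\ref{t:MB}). Part (2) is the trivial bound for this integral on the line $\re x=-\frac12$. Part (1) follows from Stirling's formula after the line is moved to $\re x=|q/z|$. The argument includes the case $r-s=1$, which is excluded from \cite[Theorem 1.2]{ShSh}. Shen and Shoemaker also find full asymptotic series for central charges of the local model; these are not part of Theorem~\ref{t:main}, and we do not rederive them.

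\begin{remark}[Related works]
The theorems above are due to Shen--Shoemaker, and the products of Gamma functions below are, up to a shift, the integrands of their $G$-functions. For blow-ups, the reduction to lines by a dimension count is due to Kontsevich; see \cite[\S4.2]{KKPY}. Lee--Lin--Wang \cite{LLW} computed the quantum connection of the projective local model when $Z$ is a point. Mellin--Barnes integrals were applied to Gamma classes of projective space in \cite{GGI}, to Fourier--Mukai transforms by Borisov--Horja \cite{BH}, and to blow-ups at a point by Milanov--Xia \cite{MX}.

Our convergence condition \eqref{e:window} is the grade restriction rule of Herbst--Hori--Page \cite{HHP}, in the analytic form given by Hori--Romo \cite{HR}; see also \cite{AL}. For gauged linear sigma models, the distinction between branes in a small window and branes with a saddle-point contribution appears in \cite{HR,CLR}. Proposition~\ref{p:window} is a cohomological counterpart of the window theorems of \cite{HL,BFK}. Formal decompositions of big quantum $D$-modules are proved in \cite{IK,Iri-blowup,GYY}, and \cite{GYY} also obtains the extremal spectrum for simple GIT wall-crossings. What we add is the formula of Theorem~\ref{t:MB} on $X$ itself, and the deduction of Theorem~\ref{t:main} from it.
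\end{remark}

\subsection{Plan of the paper}

Section~\ref{s:conn} finds the differential equation, and Section~\ref{s:spec} reads off its spectrum. Section~\ref{s:MB} proves the integral formula. Sections~\ref{s:nonzero} and~\ref{s:zero} deduce the two parts of Theorem~\ref{t:main}. Appendix~\ref{s:app} derives the bounds we need from Stirling's formula.

\section{The extremal quantum connection}\label{s:conn}

\subsection{Multiplication by $c_1$}

The pullback of an ample class on $\bar X$ is nef and has degree zero on $L$. Hence every component of an effective curve of class $d[L]$ is contracted by $p$. It therefore lies in a fiber of $\pi$, and its class is a multiple of $[L]$. In particular, setting the Novikov monomials of all other classes to zero is a ring homomorphism.

\begin{prop}\label{p:product}
Let $K=j_*\pi^*\pi_*j^*$. Then $c_1\star_qa=c_1a+\nu q^\nu Ka$ for all $a\in H^*(X)$.
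\end{prop}

\begin{proof}
By the divisor equation,
\[
\br{c_1\star_qa,b}=\br{c_1a,b}+\sum_{d\geq1}\nu d\,q^{\nu d}\br{a,b}_{0,2,d[L]} .
\]
Let $d\geq1$. A stable map has connected image, so the evaluation map $\ev\colon\overline{\mathcal M}_{0,2}(X,d[L])\to X\times X$ lands in the irreducible variety $F\times_ZF$, of dimension $\dim Z+2r-2$. Since $\dim X=\dim Z+r+s-1$, the virtual dimension is
\begin{equation}\label{e:vdim}
\dim X-1+\nu d=\dim(F\times_ZF)+\nu(d-1).
\end{equation}
The pushforward of the virtual class is therefore zero for $d\geq2$, and is a multiple of $[F\times_ZF]$ for $d=1$.

We compute this multiple away from the diagonal. Over a pair of distinct points in a fiber of $\pi$ there is exactly one stable map of class $[L]$, namely the line $\ell$ joining them, and it has no nontrivial automorphisms. The bundle $TX|_\ell$ is filtered with quotients $T\PP^{r-1}|_\ell$, $\cO^{\dim Z}$ and $\cO(-1)^{s}$, so $H^1(\ell,TX|_\ell)=0$. On this locus the moduli space is thus smooth, its virtual class is its fundamental class, and $\ev$ has degree one. So the multiple is $1$, and
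\[
\br{a,b}_{0,2,[L]}=\int_{F\times_ZF}\mathrm{pr}_1^*j^*a\cup\mathrm{pr}_2^*j^*b=\br{Ka,b}.\qedhere
\]
\end{proof}

\subsection{The fundamental solution}

We use the quantum differential equation, which holds for every smooth projective variety as an identity of formal series in the Novikov variables \cite[\S1]{Pand}, \cite[Proposition 2.4]{Iri}. For the specialization \eqref{e:S} it says that
\begin{equation}\label{e:QDE}
\big(zq\partial_q+c_1\star_q\big)S(q,z)=0 .
\end{equation}
Put $u=q/z$, with $\log u=\log q-\log z$, and let $Y(u)=S(u,1)$.

\begin{lemma}\label{l:Y}
The series $Y(u)$ converges, and
\begin{equation}\label{e:PhiY}
\Phi(q,z)=(2\pi)^{-\frac{\dim X}{2}}z^{-\mu}\,Y(u).
\end{equation}
Suppose that an $H^*(X)$-valued function $y$ on a ray $\arg u=\theta$ satisfies
\begin{equation}\label{e:ODE}
(u\partial_u+c_1)y+\nu u^\nu Ky=0,
\end{equation}
and that $u^{c_1}y(u)\to b$ as $u\to0$. Then $y(u)=Y(u)b$.
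\end{lemma}

\begin{proof}
Write $S(q,z)=\sum_{d\geq0}q^{\nu d}S_d(z)q^{-c_1/z}$, with $S_0=1$. By \eqref{e:vdim}, the coefficient of $z^{-k-1}$ in $S_d(z)$ raises complex degree by $k+1-\nu d$. Hence $z^\mu S_d(z)z^{-\mu}=z^{-\nu d}S_d(1)$. Together with $z^\mu q^{-c_1/z}z^{-\mu}=q^{-c_1}$, this gives \eqref{e:PhiY}.

By \eqref{e:QDE} and Proposition~\ref{p:product}, $Y$ solves \eqref{e:ODE}; that is, $\nu dS_d(1)+[c_1,S_d(1)]=-\nu KS_{d-1}(1)$. So $\|S_d(1)\|\leq C\|S_{d-1}(1)\|/d$ for large $d$, and the series converges everywhere. Since $u^{\pm c_1}$ are polynomials in $\log u$, we have $u^{c_1}Y(u)\to1$ as $u\to0$ on the ray. Thus $Y$ is a fundamental solution, so $y=Yb'$ for a constant $b'$, and $b'=\lim u^{c_1}y=b$.
\end{proof}

The factor $z^{-\mu}$ is bounded by a power of $|z|$ as $z\to 0$. It therefore suffices to prove the estimates of Theorem~\ref{t:main} for $Y(u)$, as $u\to\infty$ with $\arg u=-\arg(z/q)$.

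\section{The quantum spectrum}\label{s:spec}

From now on we usually omit $\pi^*$. Let $\rho_i$ and $\sigma_l$ be the Chern roots of $V$ and $V'$, and put
\[
P(x)=\prod_{i=1}^r(\rho_i+x),\qquad R(x)=\prod_{l=1}^s(\sigma_l-x),\qquad\kappa=c_1(Z)+c_1(V)+c_1(V').
\]
Then $H^*(F)=H^*(Z)[H]/(P(H))$, with $\pi_*H^{r-1}=1$ and $\pi_*H^k=0$ for $k<r-1$. The self-intersection formula and the Euler and normal bundle sequences give
\begin{equation}\label{e:restrict}
\begin{gathered}
j^*j_*b=R(H)\,b,\qquad j^*c_1=\nu H+\kappa,\\
j^*\hG_X=\hG_Z\prod_{i=1}^r\Gamma(1+\rho_i+H)\prod_{l=1}^s\Gamma(1+\sigma_l-H).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:spec}]
Define an operator $D$ on $H^*(F)$ by $Db=(\nu H+\kappa)b+\nu q^\nu\pi^*\pi_*(R(H)b)$. By Proposition~\ref{p:product} and \eqref{e:restrict}, $j_*Db=c_1\star_qj_*b$. The quantum terms vanish on the kernel and on the cokernel of $j_*$, so the operators induced there are nilpotent. Hence $D$ and $c_1\star_q-$ have the same nonzero eigenvalues, with the same multiplicities.

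Filter $H^*(F)$ by the $D$-stable subspaces $H^{\geq n}(Z)\cdot H^*(F)$. The associated graded space is a sum of $\dim H^*(Z)$ copies of $\CC[H]/(H^r)$, on which $D$ acts by
\[
H^k\longmapsto\nu H^{k+1}+(-1)^s\nu q^\nu\delta_{k,\nu-1}.
\]
This map has characteristic polynomial $\lambda^s\big(\lambda^\nu-(-1)^s(\nu q)^\nu\big)$, whose nonzero roots are the $\lambda_m(q)$. The multiplicity of zero in $H^*(X)$ is then $\dim H^*(X)-\nu\dim H^*(Z)$. This vanishes if $s=0$. For $s\geq1$ it equals $\dim H^*(X')$, as one sees by computing $\dim H^*(\widehat X)$ from each of the two blow-ups.
\end{proof}

\section{An integral formula for flat sections}\label{s:MB}

\subsection{A residue formula}

Let $x$ be a complex variable. An expression such as $\prod_i\Gamma(1+\rho_i+x)$ is defined by Taylor expansion in the Chern roots. The expansion is symmetric, so it is a polynomial in the Chern classes, and no splitting is required. The result is a meromorphic function of $x$ with values in the even cohomology of $Z$, whose coefficients are linear combinations of products of derivatives of the scalar factors. In particular $1/P(x)$ and $1/(x-H)=\sum_{k\geq0}H^kx^{-k-1}$ are polynomials in $1/x$. If an $H^*(Z)$-valued function $g$ is holomorphic at $0$, its Taylor series defines $g(H)\in H^*(F)$.

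\begin{lemma}\label{l:res}
For such a function $g$ we have
\[
g(H)=\Res_{x=0}\frac{g(x)}{x-H},\qquad
\pi_*g(H)=\Res_{x=0}\frac{g(x)}{P(x)},\qquad
\pi_*\frac{R(H)}{x-H}=\frac{R(x)}{P(x)} .
\]
\end{lemma}

\begin{proof}
The first identity follows from the expansion of $1/(x-H)$. As a polynomial in $H$, the quotient $(P(x)-P(H))/(x-H)$ is monic of degree $r-1$, so its pushforward is $1$. Since $P(H)=0$, this says $\pi_*(x-H)^{-1}=1/P(x)$, and the second identity follows. The quotient $(R(x)-R(H))/(x-H)$ has degree less than $s\leq r-1$ in $H$, so its pushforward is $0$. This gives the third.
\end{proof}

\subsection{The integral}

\begin{definition}
A \emph{symbol} of $a\in H^*(X)$ is a finite sum $A(x)=\sum_{k\in\ZZ}\alpha_ke^{2\pi\ii kx}$, with $\alpha_k\in H^*(Z)$, such that $A(H)=j^*a$. It is \emph{admissible} for $\theta\in\RR$ if
\begin{equation}\label{e:window}
|\nu\theta-2\pi k|<\frac{(r+s)\pi}{2}\qquad\text{whenever }\alpha_k\neq0 .
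\end{equation}
\end{definition}

Given a symbol $A$ admissible for $\theta$, and $u$ with $\arg u=\theta$, set
\begin{align*}
M(x)&=\hG_Z\,A(x)\prod_{i=1}^r\Gamma(1+\rho_i+x)\prod_{l=1}^s\Gamma(\sigma_l-x),\\
I_c(u)&=\frac1{2\pi\ii}\int_{\re x=c}\frac{M(x)\,u^{-\nu x-\kappa}}{x-H}\,dx\ \in H^*(F).
\end{align*}
The line is oriented upward and must avoid the poles, which are all at integers. Write $t=\im x$. Then
\begin{equation}\label{e:modulus}
\big|e^{2\pi\ii kx}u^{-\nu x}\big|=|u|^{-\nu\re x}\,e^{(\nu\theta-2\pi k)t},
\end{equation}
while by Lemma~\ref{l:gamma}(a) the product of Gamma functions is $O(|t|^Ne^{-(r+s)\pi|t|/2})$ in each vertical strip. By \eqref{e:window}, $M(x)u^{-\nu x}$ therefore decays exponentially as $|t|\to\infty$, uniformly in vertical strips and locally uniformly in $|u|$. This justifies the differentiations under the integral sign and the shifts of contour below. It also shows that, on the whole ray $\arg u=\theta$,
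\begin{equation}\label{e:bound}
\big\|u^\kappa I_{-1/2}(u)\big\|\leq C|u|^{\nu/2}.
\end{equation}

\begin{theorem}\label{t:MB}
If $a\in H^*(X)$ has a symbol $A$ admissible for $\theta$, then on the ray $\arg u=\theta$
\begin{equation}\label{e:MB}
Y(u)\,\hG_Xa=u^{-c_1}\hG_Xa+j_*I_{-1/2}(u).
\end{equation}
\end{theorem}

\begin{proof}
Let $y(u)$ be the right-hand side. By \eqref{e:bound}, $u^{c_1}y(u)\to\hG_Xa$ as $u\to0$. By Lemma~\ref{l:Y}, it remains to check that $y$ satisfies \eqref{e:ODE}.

The operator $u\partial_u+c_1$ kills the first term of $y$. By the projection formula and \eqref{e:restrict}, it multiplies the integrand of the second term by $-\nu(x-H)$. Thus
\begin{equation}\label{e:left}
(u\partial_u+c_1)y=-\nu j_*\pi^*f,\qquad\text{where }\
f(u)=\frac1{2\pi\ii}\int_{\re x=-1/2}M(x)\,u^{-\nu x-\kappa}dx .
\end{equation}

Next we compute $\pi_*j^*y$. The function
\[
G(x)=\hG_Z\,A(x)\prod_{i=1}^r\Gamma(1+\rho_i+x)\prod_{l=1}^s\Gamma(1+\sigma_l-x)
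\]
is holomorphic for $|\re x|<1$, and $G(H)=j^*(\hG_Xa)$ by \eqref{e:restrict}. Since $\Gamma(1+v)=v\Gamma(v)$ and $A$ has period $1$,
\[
R(x)M(x)=G(x)=P(x)M(x-1).
\]
We have $j^*y=G(H)u^{-\nu H-\kappa}+R(H)I_{-1/2}(u)$. Lemma~\ref{l:res} and the residue theorem now give
\begin{align*}
\pi_*j^*y
&=\Res_{x=0}\frac{G(x)}{P(x)}u^{-\nu x-\kappa}+\frac1{2\pi\ii}\int_{\re x=-1/2}\frac{G(x)}{P(x)}u^{-\nu x-\kappa}dx\\
&=\frac1{2\pi\ii}\int_{\re x=1/2}M(x-1)\,u^{-\nu x-\kappa}dx\;=\;u^{-\nu}f(u).
\end{align*}
Hence $\nu u^\nu Ky=\nu j_*\pi^*f$. Adding this to \eqref{e:left} gives \eqref{e:ODE}.
\end{proof}

\section{Asymptotics for the nonzero eigenvalues}\label{s:nonzero}

For the classes $\Psi_m(\alpha)$, zeros of the symbol cancel the poles of $\prod_l\Gamma(\sigma_l-x)$, so the contour can be moved far to the right.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Let $a=\Psi_m(\alpha)$ and $\arg u=\theta=(2m+s)\pi/\nu$. Put $w=|u|$, so that $\lambda_m(q)/z=\nu w$, and assume $w\geq1$. By definition $a=j_*B(H)$, where $B$ is the entire function
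\[
B(x)=\alpha\,e^{2\pi\ii mx}\prod_{l=1}^s\frac{1-e^{-2\pi\ii(\sigma_l-x)}}{\sigma_l-x}.
\]
By \eqref{e:restrict}, $A=RB$ is a symbol of $a$. It involves only $m\leq k\leq m+s$, and for these $k$ we have $|\nu\theta-2\pi k|\leq s\pi<(r+s)\pi/2$. So Theorem~\ref{t:MB} applies.

The reflection formula, in the form $(1-e^{-2\pi\ii v})\Gamma(v)=2\pi\ii\,e^{-\pi\ii v}/\Gamma(1-v)$, gives
\begin{equation}\label{e:ratio}
M(x)\,u^{-\nu x}=(2\pi\ii)^se^{-\pi\ii c_1(V')}\,\hG_Z\,\alpha\;
\frac{\prod_{i=1}^r\Gamma(1+x+\rho_i)}{\prod_{l=1}^s\Gamma(1+x-\sigma_l)}\;w^{-\nu x}.
\end{equation}
Thus $M$ is holomorphic for $\re x>-1$. Absorbing the factor $R$ of $A$ into $\prod_l\Gamma(\sigma_l-x)$ shows that $M(H)=j^*\hG_X\cdot B(H)$. When the contour is moved to $\re x=w$, it crosses only the pole of $1/(x-H)$ at $x=0$. By Lemma~\ref{l:res},
\[
I_w(u)-I_{-1/2}(u)=M(H)\,u^{-\nu H-\kappa}=j^*\big(u^{-c_1}\hG_X\big)B(H).
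\]
The pushforward of this class by $j$ is $u^{-c_1}\hG_Xa$. So \eqref{e:MB} becomes
\[
Y(u)\,\hG_Xa=j_*I_w(u).
\]

Let $n=2(r+s)+2$. On the line $\re x=w$ we have $|x|\geq w\geq1$. Applying parts (b) and (c) of Lemma~\ref{l:gamma} to \eqref{e:ratio}, we obtain
\[
\big\|M(x)u^{-\nu x}\big\|\leq C|x|^{n-2}\big|\Gamma(x)w^{-x}\big|^\nu
\leq C'|x|^{n-2}\Big(\frac{w}{|x|}\Big)^{n}e^{-\nu w}
=C'\,\frac{w^ne^{-\nu w}}{|x|^2},
\]
with constants independent of $x$ and $w$. The kernel $1/(x-H)$ is bounded for $|x|\geq1$, the integral of $|x|^{-2}$ along the line is at most $\pi$, and $u^{-\kappa}$ is a polynomial in $\log u$. Therefore
\[
\big\|e^{\lambda_m(q)/z}\,Y(u)\,\hG_Xa\big\|=O(w^{n+1}),
\]
and \eqref{e:PhiY} completes the proof.
\end{proof}

\section{Asymptotics for the zero eigenvalue}\label{s:zero}

Assume $s\geq1$, since otherwise $X'$ is empty. Here the contour stays where it is, and we only need an admissible symbol.

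\subsection{Restricting the Fourier--Mukai transform to $F$}

\begin{prop}\label{p:window}
For each $\alpha'\in H^*(X')$, the class $\UU(\alpha')$ has a symbol of the form $\sum_{k=0}^{s-1}\alpha_ke^{2\pi\ii kx}$.
\end{prop}

\begin{proof}
Let $\cQ=\pi'^*V'/\cO_{F'}(-1)$ be the tautological quotient bundle on $F'$, of rank $s-1$. The normal bundle of $E=\PP(N_{F|X})$ is the tautological line subbundle of $\varpi^*N_{F|X}$, so
\[
\cW:=\varpi^*N_{F|X}\big/N_{E|\widehat X}\cong\varpi'^*\cQ\otimes\varpi^*\cO_F(-1).
\]
With $e(\cW)$ its Euler class, we have the excess intersection formula (cf.\ \cite[\S6.7]{Ful})
\begin{equation}\label{e:excess}
j^*\tau_*\xi=\varpi_*\big(e(\cW)\,\iota^*\xi\big),\qquad\xi\in H^*(\widehat X).
\end{equation}
To check it in cohomology, recall that $H^*(\widehat X)=\tau^*H^*(X)+\iota_*H^*(E)$ \cite[Theorem 7.31]{Voi}. For $\xi=\tau^*b$ both sides equal $j^*b$, because $\varpi_*e(\cW)=1$. For $\xi=\iota_*\eta$ both sides equal $e(N_{F|X})\varpi_*\eta$, by the self-intersection formulas for $j$ and $\iota$.

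Let $T\pi'$ be the relative tangent bundle of $\pi'$. In the $K$-theory of $E$,
\[
\iota^*T\widehat X=\varpi^*TF+\varpi'^*T\pi'+N_{E|\widehat X},\qquad
\iota^*\tau^*TX=\varpi^*TF+\varpi^*N_{F|X}.
\]
Hence $\iota^*T\tau=\varpi'^*T\pi'-\cW$, and \eqref{e:excess} gives
\[
j^*\UU(\alpha')=\varpi_*\Big(\frac{e(\cW)}{\Td(\cW)}\;\varpi'^*\big(\Td(T\pi')\,j'^*\alpha'\big)\Big).
\]
If $\epsilon_1,\dots,\epsilon_{s-1}$ are the Chern roots of $\varpi'^*\cQ$, then
\[
\frac{e(\cW)}{\Td(\cW)}=(2\pi\ii)^{1-s}\prod_{l=1}^{s-1}\big(1-e^{-2\pi\ii\epsilon_l}\,\varpi^*e^{2\pi\ii H}\big).
\]
This is a polynomial of degree $s-1$ in $\varpi^*e^{2\pi\ii H}$ with coefficients pulled back from $F'$. By the projection formula, $j^*\UU(\alpha')=\sum_{k=0}^{s-1}e^{2\pi\ii kH}\varpi_*\varpi'^*\beta_k$ for some $\beta_k\in H^*(F')$. Since $E=F\times_ZF'$, we have $\varpi_*\varpi'^*=\pi^*\pi'_*$, and we may take $\alpha_k=\pi'_*\beta_k$.
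\end{proof}

\subsection{Tame asymptotic classes}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Let $a=\UU(\alpha')$ and $\arg u=\theta=(s-1)\pi/\nu$. For $0\leq k\leq s-1$ we have $|\nu\theta-2\pi k|\leq(s-1)\pi<(r+s)\pi/2$, so the symbol of Proposition~\ref{p:window} is admissible. Both $u^{-c_1}$ and $u^{-\kappa}$ are polynomials in $\log u$. Hence \eqref{e:MB} and \eqref{e:bound} give $\|Y(u)\hG_Xa\|=O(|u|^{\nu})$ as $u\to\infty$, and \eqref{e:PhiY} completes the proof.
\end{proof}

\begin{remark}
The same symbol remains admissible, and the same bound holds, on every ray with
\[
\Big|\arg\Big(\frac zq\Big)-\frac{1-s}{r-s}\pi\Big|<\frac\pi2+\frac{\pi}{r-s}.
\]
This is the sector found for the local model in \cite[\S8]{ShSh}.
\end{remark}

\appendix

\section{Bounds for the Gamma function}\label{s:app}

Stirling's formula \cite[\S13.6]{WW} states that
\[
\log\Gamma(x)=\big(x-\tfrac12\big)\log x-x+\tfrac12\log2\pi+O(|x|^{-1})
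\qquad\text{as }x\to\infty,\ |\arg x|\leq\tfrac{3\pi}4 .
\]

\begin{lemma}\label{l:gamma}
Fix an integer $n\geq0$. The following bounds hold with constants independent of $x$.
\begin{enumerate}
\item[(a)] In a given vertical strip, $|\Gamma^{(n)}(x)|\leq C|t|^Ne^{-\pi|t|/2}$ for $|t|\geq1$, where $t=\im x$.
\item[(b)] For $\re x\geq1$, the coefficient of $\delta^n$ in $\big(\Gamma(1+x+\delta)/\Gamma(x)\big)^{\pm1}$ has modulus at most $C|x|^2$.
\item[(c)] For $w=\re x\geq1$, we have $|\Gamma(x)w^{-x}|\leq C\,(w/|x|)^n\,e^{-w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$, part (a) follows by taking real parts in Stirling's formula. Cauchy's inequality on discs of radius $\frac12$ extends it to all $n$.

For (b), the ratio is holomorphic and nonzero when $\re x\geq1$ and $|\delta|\leq1$. By Stirling's formula it equals $x^{1+\delta}(1+O(|x|^{-1}))$, uniformly in $\delta$. The ratio and its inverse are thus $O(|x|^2)$ on this region, and we apply Cauchy's inequality in $\delta$.

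For (c), the functional equation, Euler's integral and Stirling's formula give
\[
|x|^n|\Gamma(x)|\leq|\Gamma(x+n)|\leq\Gamma(w+n)\leq(w+n)^n\,\Gamma(w)\leq Cw^nw^we^{-w}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} K.~Aleshkin and C.-C.~M.~Liu, \emph{Higgs--Coulomb correspondence and wall-crossing in abelian GLSMs}, arXiv:2301.01266.

\bibitem{BFK} M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem{BFR} P.~Belmans, L.~Fu, and T.~Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022), 1452--1482.

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{BH} L.~Borisov and R.~P.~Horja, \emph{Mellin--Barnes integrals as Fourier--Mukai transforms}, Adv. Math. \textbf{207} (2006), 876--927.

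\bibitem{CLR} J.~Clingempeel, B.~Le~Floch, and M.~Romo, \emph{B-brane transport in anomalous $(2,2)$ models and localization}, arXiv:1811.12385.

\bibitem{Dub} B.~Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Proceedings of the International Congress of Mathematicians (Berlin, 1998), Vol.~II, 315--326.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GGI} S.~Galkin, V.~Golyshev, and H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. \textbf{165} (2016), 2005--2077.

\bibitem{GYY} Z.~Gu, S.~Yu, and T.~Y.~Yu, \emph{Quantum cohomology of variations of GIT quotients and flips}, arXiv:2508.15770.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem{HHP} M.~Herbst, K.~Hori, and D.~Page, \emph{Phases of $\mathcal N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

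\bibitem{HR} K.~Hori and M.~Romo, \emph{Exact results in two-dimensional $(2,2)$ supersymmetric gauge theories with boundary}, arXiv:1308.2438.

\bibitem{Iri} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009), 1016--1079.

\bibitem{Iri-blowup} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{IK} H.~Iritani and Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev, and T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem{LLW} Y.-P.~Lee, H.-W.~Lin, and C.-L.~Wang, \emph{Quantum flips I: local model}, arXiv:1912.03012.

\bibitem{MX} T.~Milanov and X.~Xia, \emph{Reflection vectors and quantum cohomology of blowups}, SIGMA \textbf{20} (2024), Paper 029.

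\bibitem{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem{Pand} R.~Pandharipande, \emph{Rational curves on hypersurfaces (after A.~Givental)}, Ast\'erisque \textbf{252} (1998), 307--340.

\bibitem{SaSh} F.~Sanda and Y.~Shamoto, \emph{An analogue of Dubrovin's conjecture}, Ann. Inst. Fourier \textbf{70} (2020), 621--682.

\bibitem{ShSh} Y.~Shen and M.~Shoemaker, \emph{Quantum spectrum and Gamma structure for standard flips}, arXiv:2502.08762.

\bibitem{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
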